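\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Almost everywhere divergence for sub-Laplacians]
{On almost everywhere divergence of spectral expansions of sub-Laplacians on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL$ be a left-invariant sub-Laplacian on a Lie group $G$, and let $S_R$ be its spectral projection onto $[0,R]$. Lusin's problem for $\cL$ asks whether $S_Rf$ converges almost everywhere for every $f\in L^2(G)$. We show that, under an algebraic condition on the brackets, there is a continuous $f\in L^2(G)$ with
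$$\limsup_{R\to\infty}|S_Rf(x)|=\infty,\ \text{a.e.}\ x\in G.$$
The condition holds for the canonical sub-Laplacian of every compact semisimple Lie group of rank at least three, for products of three Heisenberg groups, and for free nilpotent groups on at least five generators. Kronecker's theorem and random points, used by Chen and Fan \cite{CF} in $L^1$, serve as auxiliary tools in the proof.
\end{abstract}
\maketitle

\section{Introduction}
For $f\in L^2(\mathbb T^n)$, consider the spherical partial sums
$$\sum_{4\pi^2|k|^2\le R}\widehat f(k)e^{2\pi i\langle k,x\rangle}.$$
When $n=1$ they converge almost everywhere, as conjectured by Lusin and proved by Carleson \cite{Car}. When $n\ge2$ the question is open. These sums are the spectral projections of the Laplacian, so the same question can be asked of other differential operators.

On compact semisimple Lie groups, Stanton and Tomas \cite{ST} showed that polyhedral partial sums can fail to converge almost everywhere in $L^p$, $p<2$. Grow and Myers \cite{GM} record the $L^2$ problem for polyhedral and spherical sums as open. Recently Zhang \cite{Zh} disproved Lusin's conjecture for general closed manifolds. He found smooth metrics on $\mathbb T^n$, arbitrarily close to the flat one, for which the expansion of an $L^2$ function diverges on a set of positive measure. There the metric is constructed along with the function. Here we study operators that are given in advance and are invariant under a transitive group.

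Let $G$ be a connected unimodular Lie group. Let $\fp$ be a subspace which generates its Lie algebra $\fg$, equipped with an inner product and an orthonormal basis $\{X_j\}$. The associated left-invariant sub-Laplacian and its partial sums are
$$\cL=-\sum_jX_j^2,\qquad S_Rf=\one_{[0,R]}(\cL)f.$$
On stratified groups, Mauceri and Meda \cite{MM} proved that the Bochner-Riesz means $(1-\cL/R)_+^\delta f$ of $f\in L^2$ converge almost everywhere for every $\delta>0$. Gorges and M\"uller \cite{GoM} and Horwich and Martini \cite{HM} obtained wider ranges of $L^p$, $p>2$, on Heisenberg and Heisenberg-type groups. The case $\delta=0$ is Lusin's problem for $\cL$. We are not aware of an earlier answer to it for any nonelliptic sub-Laplacian. We show that for a large class of groups the answer is no.

For $\mu\in\fg^*$ vanishing on $\fp$, define a skew-symmetric map $B_\mu$ of $\fp$ by
$$\langle B_\mu v,w\rangle=\mu([v,w]).$$

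\begin{theorem}\label{thm}
Suppose that two of the maps $B_\mu$ are linearly independent, commute, and have a common nonzero null vector. Then there exists a bounded continuous $f\in L^2(G)$ such that
$$\limsup_{R\to\infty}|S_Rf(x)|=\infty,\ \text{a.e.}\ x\in G.$$
\end{theorem}

\begin{corollary}\label{cor}
The conclusion of Theorem \ref{thm} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $G$ is compact semisimple and $\fp=\fk^\perp$, with the inner product given by minus the Killing form. Here $\fk$ is any subalgebra of rank at least three that contains no nonzero ideal of $\fg$.
\item[(ii)] $G=\mathbb H^{n_1}\times\mathbb H^{n_2}\times G'$, where the first two factors are Heisenberg groups and $G'$ is $\mathbb R$ or a third Heisenberg group. Here $\cL$ is the sum of the standard operators on the factors.
\item[(iii)] $G$ is a free nilpotent group of step at least two on at least five generators, and $\fp$ is spanned by the generators.
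\end{enumerate}
\end{corollary}

In (i) one can take for $\fk$ the Lie algebra of a maximal torus, provided $G$ has rank at least three. Then $S_Rf$ is the Peter-Weyl expansion of $f$, restricted to the matrix coefficients of highest weight $\lambda$ and right weight $\mu$ with
$$|\lambda+\rho|^2-|\rho|^2-|\mu|^2\le R,$$
where $2\rho$ is the sum of the positive roots.

We take two auxiliary tools, Kronecker's theorem and random points, from the proof by Chen and Fan \cite{CF} that Bochner-Riesz means of critical order diverge in $L^1$ on compact Lie groups. Building on Stein \cite{St1} and Kahane \cite{Ka}, they place masses at random points. The resulting phases are rationally independent, so Kronecker's theorem lets them choose $R=R(x)$ for which the terms do not cancel.

In $L^2$ we must work with approximate eigenfunctions, and then $R$ cannot turn the phases. It only decides which terms are present. We make the \emph{frequencies} rationally independent, and order the terms so that a single cut $R(x)$ keeps exactly those whose phases are favorable at $x$. This ordering comes from the rearrangements of the Haar system by Olevskii and Ul'yanov (see \cite{Ol}). Karagulyan \cite{K1,K2} has applied it to directional Hilbert transforms and to sums over varying triangles and discs.

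The ordering requires each term to be confined to a set defined by the phases of the earlier ones, without disturbing its eigenvalue. The new step is to achieve this with Landau levels. We use two independent magnetic fields. One combination of them is very strong and confines the wave. Another is very weak and fixes its place in the spectrum.

Section \ref{sec:prelim} contains the preliminaries and deduces Corollary \ref{cor}. Section \ref{sec:thm} derives Theorem \ref{thm} from a local statement, Lemma \ref{lem:key}, which is proved in Section \ref{sec:key}. Section \ref{sec:rem} discusses generic functions and the cases left open.

We write $A\preceq B$ when $A\le CB$ with $C$ depending only on $G$, $\cL$ and choices fixed once and for all. Haar measure and Lebesgue measure are both denoted by $|\cdot|$.

\section{Notation and Preliminaries}\label{sec:prelim}

The operator $\cL$ is essentially self-adjoint on $C_c^\infty(G)$, and $S_R$ commutes with left translations. For $f\in L^2(G)$, the function $S_Rf$ lies in the domain of every power of $\cL$, so it is smooth by H\"ormander's theorem \cite{Ho}. By the closed graph theorem, $f\mapsto S_Rf(x)$ is continuous on $L^2(G)$, locally uniformly in $x$. The Rademacher-Menshov inequality (see \cite{KS}) gives, for any $2^m$ numbers $R_q$,
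\begin{equation}\label{RM}
\big\|\max_q|S_{R_q}f|\big\|_2\le(m+1)\|f\|_2.
\end{equation}

Fix a vector space complement $\fk$ of $\fp$, and coordinates on it. We identify $\fk^*$ with the annihilator of $\fp$. Kronecker's theorem will be used in Weyl's form.

\begin{lemma}\label{lem:kron}
Let $\mu_1,\dots,\mu_K\in\fk^*$ be linearly independent over $\mathbb Q$, let $c\in\mathbb R^K$, and let $\Phi$ be Riemann integrable on $(\mathbb R/2\pi\mathbb Z)^K$. As $T\to\infty$, the mean of $\Phi(\mu_1(t)+c_1,\dots,\mu_K(t)+c_K)$ over $t\in[-T,T]^{\dim\fk}$ tends to the mean of $\Phi$.
\end{lemma}

\begin{proof}
This is immediate for characters, and follows for general $\Phi$ by approximating its real and imaginary parts from above and below.
\end{proof}

Next we compare $\cL$ with a model operator, in the manner of Rothschild and Stein \cite{RS} and of Kenig, Stanton and Tomas \cite{KST}. For $(v,t)\in\fp\times\fk$ put
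$$\Psi_r(v,t)=\exp(rv+r^2t),\qquad
\cL_0=-\sum_j\Big(\partial_{X_j}+\tfrac12\partial_{[v,X_j]_\fk}\Big)^2,$$
where the subscript $\fk$ denotes the component in $\fk$. If $u$ is compactly supported and $r$ is small, let $u^r=u\circ\Psi_r^{-1}$, extended by zero to $G$.

\begin{lemma}\label{lem:model}
For $u\in C_c^\infty(\fp\times\fk)$, we have $(r^2\cL u^r)\circ\Psi_r\to\cL_0u$ uniformly on the support of $u$ as $r\to0$. On any compact set, the pullback of Haar measure by $\Psi_r$ is $c_r(1+o(1))\,dv\,dt$, with $c_r>0$ a constant.
\end{lemma}

\begin{proof}
In exponential coordinates $Y$, the left-invariant field $X_j$ is analytic and equals $X_j+\frac12[Y,X_j]+O(|Y|^2)$. Hence the pullback of $rX_j$ has $\fp$-component $X_j+O(r)$ and $\fk$-component $\frac12[v,X_j]_\fk+O(r)$, locally in $C^\infty$. The second claim holds because Haar measure has a smooth positive density near $Y=0$.
\end{proof}

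Let $\fa\subset\fk^*$ be spanned by the two functionals in the hypothesis of Theorem \ref{thm}. The maps $B_\mu$, $\mu\in\fa$, commute, so there is an orthogonal decomposition
$$\fp=\fp_1\oplus\fp_0,\qquad \fp_1=P_1\oplus\dots\oplus P_d,\qquad \fp_0\ne0,$$
such that $B_\mu=0$ on $\fp_0$, and $B_\mu$ is $b_j(\mu)$ times the rotation by $\pi/2$ on the plane $P_j$. The nonzero linear forms $b_j$ span $\fa^*$, and we may assume that $b_1,b_2$ are independent.

Finitely many lines do not cover $\mathbb Z^2$. So there is $\mu^+\in\fa$ for which all $\beta_j=b_j(\mu^+)$ are nonzero and $\beta_1,\beta_2$ are integers. After reorienting the planes, all $\beta_j$ are positive. Put
$$\nu=2(\beta_2b_1-\beta_1b_2),$$
so that $\nu\neq0$ and $\nu(\mu^+)=0$. Fix $\mu^-\in\fa$ with $\nu(\mu^-)=1$.

We write $v=(x,z)\in\fp_1\times\fp_0$, and $x=(x_1,\dots,x_d)$ with $x_j\in P_j$. On $\mathbb R^2$ define
$$D_b=\big(\partial_1-\tfrac i2b\xi_2,\ \partial_2+\tfrac i2b\xi_1\big),\qquad \mathcal H_b=-D_b\cdot D_b.$$
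For $b>0$, the operator $\mathcal H_b$ is essentially self-adjoint on $C_c^\infty(\mathbb R^2)$, and its spectrum consists of the eigenvalues $(2k+1)b$, $k\ge0$ (see \cite{Th}). Let $H_\mu^{(j)}$ be $\mathcal H_{b_j(\mu)}$ acting in $x_j$, and let $H_\mu=\sum_jH_\mu^{(j)}$. Then, for $\mu\in\fa$,
\begin{equation}\label{sep}
\cL_0\big(e^{i\mu(t)}h(x,z)\big)=e^{i\mu(t)}(H_\mu-\Delta_z)h.
\end{equation}
When all $b_j(\mu)>0$, the eigenvalues of $H_\mu$ are the Landau levels
$$e_\bk(\mu)=\sum_j(2k_j+1)b_j(\mu),\qquad \bk\in\mathbb Z_{\ge0}^d.$$
We regard $e_\bk$ as a linear form on all of $\fa$.

The next lemma says that, in a strong field, there are waves of unit size that stay close to their Landau level when multiplied by an arbitrary fixed function. Let $Q$ be a unit cube in $\fp_1$.

\begin{lemma}\label{lem:landau}
There are bounded smooth functions $A_{\bk,a}$ on $\fp_1$, for $\bk\in\mathbb Z_{\ge0}^d$ and $a\ge1$, with the following properties.
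\begin{enumerate}
\item[(i)] $\int_Q|A_{\bk,a}|\succeq1$ and $\int_Q|A_{\bk,a}|^6\preceq1$, uniformly in $\bk$ and $a$.
\item[(ii)] Fix $\bk$, $\mu'\in\fa$, $\omega\in L^2(\fp_1)$ and $\eta>0$, and put $\mu=a\mu^++\mu'$. For every sufficiently large $a$ there is $u\in C_c^\infty(\fp_1)$ with
$$\|u-\omega A_{\bk,a}\|_2\le\eta,\qquad\|(H_\mu-e_\bk(\mu))u\|_2\le\eta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_k$ be the $k$-th normalized Hermite function. Choose $\delta=\delta(k)>0$ so small that
$$\tfrac12\le\delta\sum_{l\in\mathbb Z}\varphi_k(s+l\delta)^2\le2,\qquad s\in\mathbb R.$$
For signs $\varepsilon_l=\pm1$, let
$$W_k(\xi)=\delta^{1/2}e^{i\xi_1\xi_2/2}\sum_{l\in\mathbb Z}\varepsilon_l\,e^{il\delta\xi_2}\varphi_k(\xi_1+l\delta).$$
Conjugation by $e^{i\xi_1\xi_2/2}$ turns $D_1$ into $(\partial_1,\partial_2+i\xi_1)$. Hence $\mathcal H_1W_k=(2k+1)W_k$. Also $|W_k|+|D_1W_k|\le C_k$, whatever the signs. Put
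$$A(x)=\prod_{j=1}^dW_{k_j}\big(\sqrt{a\beta_j}\,x_j\big),$$
with independent random signs in all factors.

Let $X=\int_Q|A|$ and $Y=\int_Q|A|^6$. By Khintchine's inequality, $\mathbb EX\ge c$ and $\mathbb EY\le C$, with constants depending only on $d$. So for some choice of signs, $X-cY/(2C)\ge c/2$. Since $X\le Y^{1/6}$, this gives (i). We let $A_{\bk,a}$ be this realization.

For (ii), note that $A=A_{\bk,a}$ is bounded uniformly in $a$. By density we may thus assume $\omega\in C_c^\infty$. In the variable $x_j$ we have $D_{b_j(\mu)}=D_{a\beta_j}+\Gamma$, where $\Gamma$ is linear in $x_j$ and independent of $a$. Therefore
$$H_\mu^{(j)}(\omega A)=(2k_j+1)a\beta_j\,\omega A
-2(\nabla\omega+\Gamma\omega)\cdot D_{a\beta_j}A-\big((\nabla+\Gamma)^2\omega\big)A.$$
Since $D_{a\beta_j}A=O(\sqrt a)$ and $b_j(\mu)=a\beta_j+O(1)$, we obtain
$$\big\|\big(H_\mu^{(j)}-(2k_j+1)b_j(\mu)\big)(\omega A)\big\|_2=O(\sqrt a),\qquad a\to\infty.$$
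Let $\Pi_j$ be the projection onto the corresponding eigenspace of $H_\mu^{(j)}$. The spectral gap is $2b_j(\mu)\ge a$ for large $a$, so $\|(1-\Pi_j)(\omega A)\|_2=O(a^{-1/2})$. The $\Pi_j$ commute. Hence $\Pi_1\cdots\Pi_d(\omega A)$ is within $O(a^{-1/2})$ of $\omega A$, and it belongs to the eigenspace of $H_\mu$ with eigenvalue $e_\bk(\mu)$. Since $C_c^\infty(\fp_1)$ is a core for $H_\mu$, we obtain $u$ by approximating this function in the graph norm.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Identify $\fk^*$ with $\fk$ by the inner product. Then $B_\mu$ is the restriction of $\operatorname{ad}\mu$ to $\fp$. The kernel of $\mu\mapsto B_\mu$ is an ideal of $\fk$ that commutes with $\fp$. It is therefore an ideal of $\fg$, and so is zero. This kernel is also the orthogonal complement of $\fp+[\fp,\fp]$, so $\fp$ generates $\fg$.

Take a three-dimensional abelian subalgebra of $\fk$. It acts on $\fp$ by commuting skew-symmetric maps, so it has an invariant line or plane. The action on this line or plane vanishes on a two-dimensional subspace, which gives the required pair.

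(ii) Take the functionals dual to the centers of the first two factors.

(iii) Every skew-symmetric map of $\fp$ is some $B_\mu$. Take infinitesimal rotations of two orthogonal planes.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:thm}

The following lemma provides approximate eigenfunctions of $\cL_0$ whose sum has size $\sqrt m$, while some partial sum has size $m$. It is proved in Section \ref{sec:key}.

\begin{lemma}\label{lem:key}
There is $c_0>0$ with the following property. Let $m\ge1$, $K=2^m-1$ and $0<\eta<1$. Then there exist a box $\Omega\subset\fp\times\fk$, a number $\tau>0$, bounded measurable functions $F_1,\dots,F_K$ vanishing outside $\Omega$, and functions $u_1,\dots,u_K\in C_c^\infty(\fp\times\fk)$ such that
\begin{enumerate}
\item[(a)] $\big\|\sum_jF_j\big\|_6^6\preceq m^3|\Omega|$;
\item[(b)] $\max_{0\le q\le K}\big|\sum_{j\le q}F_j\big|\ge c_0m$ on a set of measure at least $c_0|\Omega|$;
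\item[(c)] $\|F_j-u_j\|_2+\|(\cL_0-\tau^2-j)u_j\|_2\preceq\eta|\Omega|^{1/2}$ for each $j$.
\end{enumerate}
\end{lemma}

We move this example into a small neighborhood of the identity, and then spread it out by means of random points. Fix a compact symmetric neighborhood $V$ of the identity in $G$.

\begin{lemma}\label{lem:spread}
For every $L>1$ there exist a continuous function $g$ supported in $V^4$ with $|g|\le1$, a finite set $\mathcal R\subset(L,\infty)$, and a set $E\subset V$ with $|E|\succeq1$, such that
$$\max_{R\in\mathcal R}|S_Rg(x)|\ge L,\qquad x\in E.$$
\end{lemma}

\begin{proof}
Let $m$ be large. Apply Lemma \ref{lem:key} with a small $\eta$, and then take $r$ small. Put
$$U=\Psi_r(\Omega)\subset V,\qquad F=\sum_jF_j^r,\qquad R_q=r^{-2}\big(\tau^2+q+\tfrac12\big),\quad0\le q\le K.$$
We may assume $R_0>L$. Write $S_*h=\max_q|S_{R_q}h|$.

By Lemma \ref{lem:model} and (c),
$$\|F_j^r-u_j^r\|_2+\|(r^2\cL-\tau^2-j)u_j^r\|_2\preceq\eta|U|^{1/2}.$$
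The spectral theorem then gives
$$\big\|S_{R_q}F_j^r-\one_{\{j\le q\}}F_j^r\big\|_2\preceq\eta|U|^{1/2}.$$
We sum over $j$ and $q$, and choose $\eta$ so that $K^2\eta$ is small. By (a), (b) and Chebyshev's inequality, there is a set $U'\subset U$ with $|U'|\succeq|U|$ such that
\begin{equation}\label{local}
S_*F\ge c_0m/2\ \text{ on }U',\qquad\|F\|_6^6\preceq m^3|U|.
\end{equation}

Let $N=\lceil|V^2|/|U|\rceil$. Choose independent uniform points $y_1,\dots,y_N\in V^2$ and independent random signs $\varepsilon_1,\dots,\varepsilon_N$, and set
$$\Theta(x)=\sum_{n=1}^N\varepsilon_nF(y_n^{-1}x).$$
This function is supported in $V^3$. By \eqref{local} and H\"older's inequality on $U$, we have $\mathbb E|F(y_n^{-1}x)|^{2p}\preceq m^p/N$ for $p=1,2,3$. Khintchine's inequality and independence give
$$\mathbb E|\Theta(x)|^6\preceq\mathbb E\Big(\sum_n|F(y_n^{-1}x)|^2\Big)^3\preceq m^3.$$

Now fix $x\in V$. Each event $y_n^{-1}x\in U'$ has probability $|U'|/|V^2|\succeq1/N$. So, with probability $\succeq1$, at least one of them occurs. In that case fix such an $n$, and a $q$ with $|S_{R_q}F(y_n^{-1}x)|\ge c_0m/2$. Whatever the other signs are, at least one value of $\varepsilon_n$ gives $|S_{R_q}\Theta(x)|\ge c_0m/2$.

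Thus the set $E'=\{x\in V:S_*\Theta(x)\ge c_0m/2\}$ has expected measure $\succeq1$. Since $|E'|\le|V|$, we have $|E'|\succeq1$ with probability $\succeq1$. By Markov's inequality there is a realization for which also $\|\Theta\|_6^6\preceq m^3$.

Truncating $\Theta$ at height $m^{7/8}$ changes it in $L^2$ by at most
$$m^{-7/4}\|\Theta\|_6^3\preceq m^{-1/4}.$$
After mollifying, we obtain a continuous $h$ supported in $V^4$ with $|h|\le m^{7/8}$ and $\|\Theta-h\|_2\preceq m^{-1/4}$. By \eqref{RM}, $\|S_*(\Theta-h)\|_2\preceq m^{3/4}$. So $S_*h\ge c_0m/4$ on $E'$, apart from a set of measure $\preceq m^{-1/2}$. The function $g=m^{-7/8}h$ has the required properties when $m$ is large.
\end{proof}

The last step is a randomization of the kind used by Stein \cite{St2}.

\begin{proof}[Proof of Theorem \ref{thm}]
For $\ell\ge1$, let $g_\ell$, $\mathcal R_\ell$, $E_\ell$ be given by Lemma \ref{lem:spread} with $L=4^\ell$. Let the points $y_\ell\in G$ have a common continuous positive probability density, and let the numbers $s_\ell$ be uniform in $[-1,1]$, all independently. Define
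$$f(x)=\sum_{\ell=1}^\infty2^{-\ell}s_\ell\,g_\ell(y_\ell^{-1}x).$$
The series converges uniformly and in $L^2(G)$.

Fix $x\in G$. The independent events $y_\ell\in xE_\ell^{-1}$ have probabilities bounded below, because $xE_\ell^{-1}\subset xV$ and $|E_\ell|\succeq1$. So almost surely infinitely many of them occur.

Condition on the points $y_\ell$. For each such $\ell$, choose $R(\ell)\in\mathcal R_\ell$ with $|S_{R(\ell)}g_\ell(y_\ell^{-1}x)|\ge4^\ell$. Then $S_{R(\ell)}f(x)$ is an affine function of $s_\ell$ whose slope has modulus at least $2^\ell$. Hence
$$\mathbb P\big(|S_{R(\ell)}f(x)|\le\ell\big)\le\ell\,2^{-\ell}.$$
By the Borel-Cantelli lemma, almost surely $|S_{R(\ell)}f(x)|>\ell$ for all but finitely many of these $\ell$. Since $R(\ell)>4^\ell$, the sums $S_Rf(x)$ are almost surely unbounded as $R\to\infty$ in the countable set $\bigcup_\ell\mathcal R_\ell$. By Fubini's theorem, almost every $f$ has this property for almost every $x$.
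\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

We first describe the ordering. A \emph{node} is a word $I=w_1\dots w_p$ in the letters $0,1$, of length $|I|=p<m$. The empty word is included, so there are $K$ nodes. We write $J\prec I$ if $J$ is a proper initial segment of $I$. The formula
$$\sigma(I)=\sum_{n=1}^pw_n2^{m-n}+2^{m-p-1}$$
defines a bijection from the nodes onto $\{1,\dots,K\}$.

Let $\phi=(\phi_I)$ range over the torus $\mathbb T^K=(\mathbb R/2\pi\mathbb Z)^K$, with normalized measure. Each $\phi$ determines a word of length $m$ as follows. Start from the empty word, and at the node $J$ append $1$ if $\cos\phi_J>0$ and $0$ otherwise. Let $\chi_I(\phi)$ be $1$ if $I$ is an initial segment of this word, and $0$ otherwise. Then $\chi_I$ depends only on the $\phi_J$ with $J\prec I$, and
$$\int\chi_I\,d\phi=2^{-|I|},\qquad\sum_{|I|=p}\chi_I=1.$$

\begin{lemma}\label{lem:tree}
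Let $A_I$ be bounded measurable functions on $Q$ with $\int_Q|A_I|\succeq1$ and $\int_Q|A_I|^6\preceq1$. On $Q\times\mathbb T^K$ put
$$f_I=|A_I(x)|e^{i\phi_I}\chi_I(\phi),\qquad Z=\sum_I|A_I(x)|(\cos\phi_I)_+\chi_I(\phi).$$
Then
$$\max_{0\le q\le K}\Big|\sum_{\sigma(I)\le q}f_I\Big|\ge Z,\qquad
\int Z\succeq m,\qquad\|Z\|_2\preceq m,\qquad\Big\|\sum_If_I\Big\|_6\preceq\sqrt m.$$
\end{lemma}

\begin{proof}
Let $w_1\dots w_m$ be the word determined by $\phi$, and let $q=\sum_nw_n2^{m-n}$. For its initial segment $I$ of length $p<m$, we have $\sigma(I)\le q$ if and only if $w_{p+1}=1$, that is, $\cos\phi_I>0$. All other $f_I$ vanish at $\phi$. So $Z$ is the real part of $\sum_{\sigma(I)\le q}f_I$.

Next,
$$\int Z=\frac1\pi\sum_I2^{-|I|}\int_Q|A_I|\succeq m.$$
Let $d_p=\sum_{|I|=p}f_I$. Its terms have disjoint supports, so
$$\|d_p\|_6^6=2^{-p}\sum_{|I|=p}\int_Q|A_I|^6\preceq1.$$
Since $0\le Z\le\sum_p|d_p|$, we get $\|Z\|_2\preceq m$. Finally, $d_p$ has conditional mean zero given $x$ and the $\phi_J$ with $|J|<p$. Burkholder's square function inequality \cite{Bu} therefore gives
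$$\Big\|\sum_pd_p\Big\|_6^2\preceq\sum_p\|d_p\|_6^2\preceq m.\qedhere$$
\end{proof}

It remains to realize the $f_I$ as approximate eigenfunctions of $\cL_0$ with eigenvalues $\tau^2+\sigma(I)$.

\begin{proof}[Proof of Lemma \ref{lem:key}]
Each parameter below depends only on those chosen before it.

\smallskip
\emph{Step 1. Polynomial cutoffs.}
For each node $I$ choose a trigonometric polynomial
$$p_I(\phi)=\sum_lc_{I,l}\exp\Big(i\sum_{J\prec I}l_J\phi_J\Big),\qquad l=(l_J)_{J\prec I},$$
with $\|\chi_I-p_I\|_{L^2(\mathbb T^K)}\le\eta$. From now on, $l$ runs over the finitely many indices occurring in $p_I$. Choose $D\ge1$ and $0<\eta'\le\eta$ such that, in all cases,
$$\sum_{J\prec I}|l_J|\le D,\qquad\eta'\sum_l|c_{I,l}|\le\eta.$$

\smallskip
\emph{Step 2. The Landau levels and the weak fields.}
Fix an integer $M\ge DK/\eta'$. Put
$$n_I=M^{m-|I|},\qquad\nu_I=\sigma(I)/n_I,\qquad n_*=\beta_1M^m,$$
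$$\bk_I=(n_*+\beta_2n_I,\ n_*-\beta_1n_I,\ 0,\dots,0)\in\mathbb Z_{\ge0}^d.$$
Let $e$ be the linear form $e_\bk$ for $\bk=(n_*,n_*,0,\dots,0)$. By the definition of $\nu$,
$$e_{\bk_I}=e+n_I\nu.$$
The frequencies will have the form
$$\mu_I=a_I\mu^++\nu_I\mu^-,\qquad\mu_{I,l}=\mu_I+\sum_{J\prec I}l_J\mu_J.$$
Recall that $\nu(\mu^+)=0$ and $\nu(\mu^-)=1$. So, whatever the numbers $a_I$ are,
$$n_I\nu(\mu_{I,l})=\sigma(I)+\sum_{J\prec I}l_J\sigma(J)\frac{n_I}{n_J}.$$
Since $n_I/n_J\le1/M$ for $J\prec I$, we conclude that
\begin{equation}\label{level}
\big|e_{\bk_I}(\mu_{I,l})-e(\mu_{I,l})-\sigma(I)\big|\le DK/M\le\eta'.
\end{equation}

\smallskip
\emph{Step 3. The strong fields.}
We choose the numbers $a_I$ one at a time, in order of increasing $|I|$, and set $A_I=A_{\bk_I,a_I}$. We use the convention $\arg0=0$. When $a_I$ is to be chosen, the finitely many functions
$$\omega_{I,l}=\one_Q\exp\Big(i\sum_{J\prec I}l_J\arg A_J\Big)$$
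and functionals $\mu_{I,l}-a_I\mu^+$ are already fixed. By Lemma \ref{lem:landau}(ii), for every large $a_I$ there are $u_{I,l}\in C_c^\infty(\fp_1)$ with
\begin{equation}\label{quasi}
\|u_{I,l}-\omega_{I,l}A_I\|_2\le\eta',\qquad
\big\|\big(H_{\mu_{I,l}}-e_{\bk_I}(\mu_{I,l})\big)u_{I,l}\big\|_2\le\eta'.
\end{equation}
In particular $\|u_{I,l}\|_2\preceq1$. We also take $a_I$ outside the rational span of the numbers chosen earlier. Since $\mu^+$ and $\mu^-$ are linearly independent, the $\mu_I$ are then linearly independent over $\mathbb Q$.

\smallskip
\emph{Step 4. The null direction.}
We cancel the large term $e(\mu_{I,l})$ in \eqref{level} by an oscillation in the first coordinate $z_1$ of $\fp_0$. Choose $\tau$ so large that $e(\mu_{I,l})^2\le4\tau^2\eta'$ for all $I$ and $l$. For $\mu\in\fa$ put
$$\theta_\mu(z,t)=\mu(t)-\frac{e(\mu)}{2\tau}z_1,$$
which is linear in $\mu$. We have
$$\Big(\tau-\frac{e(\mu)}{2\tau}\Big)^2=\tau^2-e(\mu)+\frac{e(\mu)^2}{4\tau^2}.$$
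Together with \eqref{sep}, \eqref{level} and \eqref{quasi}, this shows that $\Phi_{I,l}=e^{i\tau z_1+i\theta_{\mu_{I,l}}}u_{I,l}(x)$ satisfies
\begin{equation}\label{eig}
\big\|\big(\cL_0-\tau^2-\sigma(I)\big)\Phi_{I,l}(\cdot,z,t)\big\|_{L^2(\fp_1)}\preceq\eta'
\quad\text{for all }z,t.
\end{equation}

\smallskip
\emph{Step 5. The box.}
Let
$$\Omega=Q\times[-T_1,T_1]^{\dim\fp_0}\times[-T_2,T_2]^{\dim\fk}.$$
Choose smooth functions $\psi_1(z)$ and $\psi_2(t)$ with values in $[0,1]$, supported in the cubes $[-1,1]^{\dim\fp_0}$ and $[-1,1]^{\dim\fk}$. We require that the mean of $|1-\psi_1\psi_2|^2$ over the product of these cubes be at most $\eta'^2$. Define
$$\phi_I(x,z,t)=\theta_{\mu_I}(z,t)+\arg A_I(x),$$
and, with $f_I$ as in Lemma \ref{lem:tree},
$$F_{\sigma(I)}=\one_\Omega\,e^{i\tau z_1}f_I\big(x,\phi(x,z,t)\big),\qquad
u_{\sigma(I)}=\psi_1\Big(\frac z{T_1}\Big)\psi_2\Big(\frac t{T_2}\Big)\sum_lc_{I,l}\Phi_{I,l}.$$

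Fix $T_1$. For each $(x,z)$, Lemma \ref{lem:kron} shows that $\phi(x,z,t)$ becomes equidistributed in $\mathbb T^K$ as $T_2\to\infty$. Consider a bounded measurable function on $Q\times\mathbb T^K$ that is Riemann integrable in $\phi$. By dominated convergence, the mean over $\Omega$ of its value at $(x,\phi(x,z,t))$ tends to its integral over $Q\times\mathbb T^K$.

Applying this to $|\sum_If_I|^6$ and using Lemma \ref{lem:tree}, we obtain (a) for large $T_2$. Applying it to $Z$ and $Z^2$, we see that their means over $\Omega$ are $\succeq m$ and $\preceq m^2$, respectively. The Paley-Zygmund inequality and the first assertion of Lemma \ref{lem:tree} then give (b). The constants do not depend on $m$, $\eta$ or $T_1$.

To prove (c), let $\widetilde F_I$ be $F_{\sigma(I)}$ with $\chi_I$ replaced by $p_I$. By the same equidistribution,
$$\lim_{T_2\to\infty}|\Omega|^{-1}\big\|F_{\sigma(I)}-\widetilde F_I\big\|_2^2
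=\|\chi_I-p_I\|_2^2\int_Q|A_I|^2\preceq\eta^2.$$
The linearity of $\theta_\mu$ gives
$$\widetilde F_I=\one_\Omega\sum_lc_{I,l}\,e^{i\tau z_1+i\theta_{\mu_{I,l}}}\,\omega_{I,l}A_I.$$
So \eqref{quasi} and the choice of $\psi_1,\psi_2$ yield
$$\big\|\widetilde F_I-u_{\sigma(I)}\big\|_2\preceq\eta'\sum_l|c_{I,l}|\,|\Omega|^{1/2}\le\eta|\Omega|^{1/2}.$$

Finally, apply $\cL_0-\tau^2-\sigma(I)$ to $u_{\sigma(I)}$. By \eqref{eig}, the terms in which no derivative falls on a cutoff have $L^2$ norm $\preceq\eta|\Omega|^{1/2}$. The other terms are supported in a fixed compact set in $x$.

By \eqref{sep}, the terms produced by $\psi_1(z/T_1)$ alone involve only its commutator with $\Delta_z$. They are uniformly $O(1/T_1)$, and we fix $T_1$ so that their norm is at most $\eta|\Omega|^{1/2}$. The coefficients of $\cL_0$ depend only on $(x,z)$, which now ranges over a fixed compact set. Hence the terms in which $\psi_2(t/T_2)$ is differentiated are uniformly $O(1/T_2)$. Taking $T_2$ large proves (c).
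\end{proof}

\section{Remarks on generic functions and on the hypothesis}\label{sec:rem}

On a compact group, divergence is the typical behavior of a continuous function.

\begin{proposition}
Suppose that $G$ is compact and that the hypothesis of Theorem \ref{thm} holds. Then the real continuous functions $f$ with $\limsup_{R\to\infty}|S_Rf|=\infty$ almost everywhere form a dense $G_\delta$ subset of $C(G,\mathbb R)$.
\end{proposition}

\begin{proof}
Normalize $|G|=1$. Each $S_R$ has finite rank, since its range is a closed subspace of $L^2(G)$ consisting of smooth functions. So the condition is equivalent to $\sup_R|S_Rf|=\infty$ almost everywhere. It thus defines the intersection of the sets
$$\Big\{f:\ \big|\{x:\sup_R|S_Rf(x)|>n\}\big|>1-1/n\Big\},\qquad n\ge1,$$
and these are open by Fatou's lemma.

Let $f$ be as in Theorem \ref{thm}, and put $f_s=\operatorname{Re}f+s\operatorname{Im}f$ for real $s$. The sets $\{x:\sup_R|S_Rf_s(x)|<\infty\}$ have pairwise null intersections. Hence all but countably many of them are null, and we fix an $s$ for which this happens.

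By the Peter-Weyl theorem, real finite sums $p$ of eigenfunctions of $\cL$ are dense in $C(G,\mathbb R)$. For such $p$ and any $\epsilon>0$, the function $p+\epsilon f_s$ satisfies the condition. This proves density.
\end{proof}

The proof of Theorem \ref{thm} uses every part of its hypothesis. The two independent fields allow $a_I$ to grow while $\nu_I$ stays fixed, and the null vector absorbs the resulting energy $e(\mu_{I,l})$. The theorem therefore does not decide Lusin's problem for a single Heisenberg group or for $SU(2)$. Nor does it apply to elliptic operators, for which there is no nonzero $B_\mu$. In particular, it does not settle the problem for spherical sums on $\mathbb T^n$, or for the bi-invariant Laplacian considered in \cite{GM}.

\end{document}
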